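\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\mb}{\mathbf}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title[Bannai--Ito polynomials and $\mf{osp}(1|2n)$]{Multivariate Bannai--Ito polynomials are Racah coefficients of $\mf{osp}(1|2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Racah problem for three paraboson Fock modules of $\mf{osp}(1|2n)$, coupled to a fourth one, is solved for every $n$. The Racah coefficients are identified with Bannai--Ito polynomials in $n$ variables, namely with the permutation-invariant combinations of the multivariable non-symmetric Wilson polynomials at coupling $1/2$. Their weight is obtained in product form. When two of the four modules are taken in the principal series, the same polynomials are found to occur, with a positive continuous measure on $\RR^n$. For $n=1$, this gives the interpretation of the continuous Bannai--Ito polynomials asked for by Genest, Vinet and Zhedanov.
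\end{abstract}
\maketitle

\section{Introduction}
This paper has three aims. The first is to compute, in every rank, the Racah coefficients for the Fock modules of the Lie superalgebra $\mf{osp}(1|2n)$ (Theorem~\ref{thm-finite}). The second is to show that this recoupling problem is governed by the degenerate double affine Hecke algebra of type $(C_n^\vee,C_n)$. The third is to realize the continuous Bannai--Ito polynomials, and their extension to $n$ variables, as Racah coefficients (Theorem~\ref{thm-cont}).

We first recall what is known in rank one and set up the problem in rank $n$.

\subsection{The Bannai--Ito polynomials and $\mf{osp}(1|2)$}
The Bannai--Ito (BI) polynomials are the $q=-1$ case of Leonard's classification \cite{BI,Leonard}, and they diagonalize a first-order shift operator with reflections \cite{TVZ}. Genest, Vinet and Zhedanov proved that the finite families are the Racah coefficients of the positive discrete series of $\mf{osp}(1|2)$ \cite{GVZ14}. In \cite{GVZ16}, they identified the BI polynomials with the non-symmetric Wilson polynomials in one variable and deduced a positive continuous measure for them. That paper ends with two questions. One asks for the role, in exactly solvable models, of Groenevelt's non-symmetric Wilson polynomials in $n$ variables \cite{Gro09}. The other asks whether the continuous BI polynomials are Racah coefficients. We shall treat both questions together.

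Multivariate BI polynomials of Tratnik type have been constructed in \cite{LV,DBDC}. They are nested products of univariate ones and are associated with many tensor factors of $\mf{osp}(1|2)$ \cite{DBGV}. An extension by symmetric polynomials is raised as a question in \cite{LV}. The polynomials met here are of this second kind: the number of factors stays equal to three, and the rank of the superalgebra grows.

The closest results that we know for ordinary Lie algebras concern the symmetric Wilson polynomials. In one variable, these are Racah coefficients of $\mf{su}(1,1)$ \cite{Gro06}, and that work guides our choice of modules in Section~5. In $n$ variables, they are spherical transforms of Jacobi-type functions \cite{Zhang}, and their algebra can be obtained from $\mf{sl}_{2n}$ by Hamiltonian reduction \cite{ELOR}.

\subsection{The Racah problem for $\mf{osp}(1|2n)$}
The superalgebra $\mf g=\mf{osp}(1|2n)$ is generated by $n$ pairs of odd parabose operators $b_i^{\pm}$ \cite{GP}, subject to
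\[
[\{b_i^{\alpha},b_j^{\beta}\},b_k^{\epsilon}]=(\epsilon-\alpha)\delta_{ik}b_j^{\beta}+(\epsilon-\beta)\delta_{jk}b_i^{\alpha},\qquad \alpha,\beta,\epsilon=\pm1 .
\]
One has $\mf g=\mf n^-\oplus\mf{gl}_n\oplus\mf n^+$, where $\mf n^{\pm}$ is generated by the $b_i^{\pm}$ and $\mf{gl}_n$ is spanned by the $\frac12\{b_i^+,b_j^-\}$. All partitions in this paper have at most $n$ parts. The algebra $\mc U=U(\mf n^+)$ contains each irreducible polynomial $\mf{gl}_n$-module once \cite{LSV}, and we write $\mc U=\bigoplus_\lambda\mc U_\lambda$. The element $\Delta=\det(\frac12\{b_i^+,b_j^+\})$ is central in $\mc U$. It is the square of an element $\omega$ that spans $\mc U_{(1^n)}$.

Let $L_\lambda(p)$ be the $\mf g$-module induced from $\mc U_\lambda\otimes\det^{p/2}$, on which $\mf n^-$ acts by zero. The \emph{Fock module} of order $p$ is $M(p)=L_0(p)=\mc U v$. For real $p>n-1$ it is irreducible, and it is unitary for $(b_i^+)^\dagger=b_i^-$ \cite{LSV}. For $n=1$ these modules form the positive discrete series. On a tensor product, $b_i^\pm$ acts as $b_i^\pm\otimes1+(-1)^{\deg}\otimes b_i^\pm$.

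The center of $U(\mf g)$ acts on $L_\lambda(p)$ through the symmetric polynomials in the numbers $(\lambda_i-i+\frac{p+1}2)^2$ \cite{Musson}. For $\operatorname{Re}p>2n-2$ it separates the partitions. The $L_\lambda(p)$ are then irreducible, and the filtration of a tensor product by induced modules splits:
\begin{align}\label{CG}
M(p_1)\otimes M(p_2)=\bigoplus_\lambda L_\lambda(p_1+p_2),\qquad \operatorname{Re}(p_1+p_2)>2n-2 .
\end{align}
In each degree, the projections onto the summands are rational in $p_1,p_2$ and regular in this domain.

Now let $p_1,p_2,p_3>n-1$ and $p=p_1+p_2+p_3$, and fix an integer $N\geq0$. Let $\mc M_N$ be the space of vectors in $M(p_1)\otimes M(p_2)\otimes M(p_3)$ that are killed by $\mf n^-$ and transform as $\det^{N+p/2}$. This is the multiplicity space of $M(p+2N)$. The type $(N^n)$ occurs in $\mc U_\lambda\otimes\mc U$ once if $\lambda\subset(N^n)$, and it does not occur otherwise. Hence $\mc M_N$ has two real orthonormal bases,
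\[
\xi_\lambda\in L_\lambda(p_1+p_2)\otimes M(p_3),\qquad \eta_\mu\in M(p_1)\otimes L_\mu(p_2+p_3),\qquad\lambda,\mu\subset(N^n).
\]
The \emph{Racah coefficients} are the overlaps $(\xi_\lambda,\eta_\mu)$. To describe them, put
\begin{align}\label{nu}
\nu_k=\tfrac12(p_k-n)\quad(k=1,2,3),\qquad \nu_4=(-1)^N\big(N+\tfrac12(p-n)\big),
\end{align}
and
\begin{align}\label{par}
\begin{aligned}
r_1&=\nu_2+\nu_3+\tfrac12,\qquad& r_2&=\nu_1+\nu_4+\tfrac12,\\
r_3&=\nu_2-\nu_3+\tfrac12,& r_4&=\nu_1-\nu_4+\tfrac12 .
\end{aligned}
\end{align}
We always write $r_0=\frac12(r_1+r_2+r_3+r_4-1)$, which here equals $\nu_1+\nu_2+\frac12$. Define two grids in $\CC^n$ by
\begin{align}\label{grids}
x_i(\mu)=(-1)^{\mu_i}(\mu_i+n-i+r_1),\qquad y_i(\lambda)=(-1)^{\lambda_i}(\lambda_i+n-i+r_0).
\end{align}
Let $\Lambda$ be the algebra of symmetric polynomials in $n$ variables, with monomial basis $m_\lambda$ and elementary generators $e_j$. For $f\in\Lambda$, let $f_{12}$ be the operator equal to $f(y(\lambda))$ on $L_\lambda(p_1+p_2)$, and let $f_{23}$ be the operator equal to $f(x(\mu))$ on $L_\mu(p_2+p_3)$. For $n=1$, the operators $(e_1)_{12}$ and $(e_1)_{23}$ are, up to sign, the intermediate Casimir operators of \cite{GVZ14}. In general, the center of $U(\mf g)$ supplies only those $f$ that are even in every variable. The main step below is to construct all the $f_{12}$ and $f_{23}$ as differential operators.

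\subsection{Outline}
Section~2 introduces the multivariate BI polynomials and their continuous measure. In Section~3, the operators $f_{23}$ are built from Pfaffians in a Clifford algebra model, which shows that the Racah coefficients are polynomials. These polynomials are identified in Section~4. The principal series is treated in Section~5, and we close with some remarks.

\section{The multivariate Bannai--Ito polynomials}
In this section, the polynomials are defined and their orthogonality is proved. The parameters $r_1,\dots,r_4$ are arbitrary complex numbers with $\operatorname{Re}r_0>-\frac12$.

Let $\sigma_i$ and $\tau_i$ be the substitutions $x_i\mapsto-x_i-1$ and $x_i\mapsto-x_i+1$, and let $s_{ij}$ exchange $x_i$ and $x_j$. On $\CC[x_1,\dots,x_n]$, consider
\begin{align*}
T_0&=\frac{(x_1+r_3)(x_1+r_4)}{2x_1+1}(\sigma_1-1)+\frac{r_3+r_4-1}2,\\
T_i&=\frac{x_i-x_{i+1}-1}{x_i-x_{i+1}}(s_{i,i+1}-1)+1\qquad(0<i<n),\\
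T_n&=-\frac{(x_n-r_1)(x_n-r_2)}{2x_n-1}(\tau_n-1)+\frac{r_1+r_2-1}2 .
\end{align*}
In the variables $\frac14-\frac12x_i$ used in \cite{GVZ16}, the operators $\frac12T_0,T_1,\dots,T_{n-1},\frac12T_n$ are Groenevelt's generators for the degenerate double affine Hecke algebra, with coupling $t=\frac12$. We use the following facts from \cite{Gro09}. The operators $T_1,\dots,T_{n-1}$ define an action of the symmetric group, whose transpositions we denote by $T_{ij}$. The operators
\[
Y_i=T_{i-1}\cdots T_1T_0T_1\cdots T_{i-1}+T_i\cdots T_{n-1}T_nT_{n-1}\cdots T_i+\sum_{j>i}T_{ij}+\frac12
\]
commute, and their joint eigenfunctions are the non-symmetric Wilson polynomials. For $f\in\Lambda$, the operator $f(Y)$ commutes with $T_1,\dots,T_{n-1}$, so it preserves $\Lambda$.

Write $\kappa\prec\lambda$ if $|\kappa|<|\lambda|$, or if $|\kappa|=|\lambda|$ and $\lambda$ strictly dominates $\kappa$. Put
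\[
\Pi_i^{\pm}=\prod_{j\neq i}\frac{x_i-x_j\pm1}{x_i-x_j}.
\]

\begin{prop}\label{prop-def}
For each $\lambda$ there is a unique $\mb B_\lambda=m_\lambda+\sum_{\kappa\prec\lambda}c_\kappa m_\kappa$ such that $f(Y)\mb B_\lambda=f(y(\lambda))\mb B_\lambda$ for all $f\in\Lambda$. Its coefficients are regular rational functions of the parameters. On $\Lambda$ one has $e_1(Y)=\mc L+e_1(y(0))$, where
\begin{align}\label{L}
\mc L=\sum_{i=1}^n\left[\frac{(x_i+r_3)(x_i+r_4)}{2x_i+1}\Pi_i^+(\sigma_i-1)-\frac{(x_i-r_1)(x_i-r_2)}{2x_i-1}\Pi_i^-(\tau_i-1)\right].
\end{align}
\end{prop}

\begin{proof}
Let $\partial_{ij}=(x_i-x_j)^{-1}(1-s_{ij})$, so that $T_i=s_{i,i+1}+\partial_{i,i+1}$. Let $O_i$ be the projection onto polynomials that are odd in $x_i$. The two terms $\mp x_iO_i$ of $Y_i$ that raise the degree cancel. The part of $Y_i$ that preserves the degree is
\[
\ell_i+\sum_{j\neq i}(x_iO_i\partial_{ij}-\partial_{ij}x_iO_i)+\sum_{j>i}s_{ij},\qquad \ell_ix^a=(-1)^{a_i}(a_i+r_0)x^a .
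\]
Let $a$ be a rearrangement of $\lambda$. This operator sends $x^a$ to a combination of $x^a$, of monomials strictly dominated by $\lambda$, and of monomials $s_{jk}x^a$ with $j<k$ and $(-1)^{a_j}a_j>(-1)^{a_k}a_k$. The $Y_i$ are thus simultaneously triangular. The diagonal entry is $(-1)^{a_i}(a_i+r_0+d_i)$, where $d_i$ counts the $j$ with $a_j<a_i$, together with the $j>i$ (if $a_i$ is even) or the $j<i$ (if $a_i$ is odd) with $a_j=a_i$. These entries are a permutation of $y(\lambda)$. Hence $f(Y)m_\lambda$ equals $f(y(\lambda))m_\lambda$ plus lower terms. The first two claims follow, because the sets $\{y_i(\lambda)^2\}$ are distinct.

If $g$ is symmetric in $x_2,\dots,x_n$, then $\sum_iT_{i-1}\cdots T_1g=\sum_i\Pi_i^+s_{1i}g$. Indeed, the left side is symmetric, and the coefficient of $s_{1n}g$ comes from the last summand alone. This identity and its mirror image give \eqref{L}.
\end{proof}

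We call the $\mb B_\lambda$ the \emph{multivariate Bannai--Ito polynomials}. Averaging a non-symmetric Wilson polynomial over the group generated by $T_1,\dots,T_{n-1}$ gives a multiple of one of them. For $n=1$, they are the polynomials of \cite{GVZ16} with $(r_1,r_2,r_3,r_4)=(2\mf a+1,2\mf b+1,2\mf c+1,2\mf d+1)$. We denote by $\langle f\rangle$ the coefficient of $\mb B_0=1$ in the expansion of $f\in\Lambda$.

\begin{prop}\label{prop-orth}
One has $\langle\mb B_\lambda\mb B_\kappa\rangle=0$ for $\lambda\neq\kappa$. If $r_3=\bar r_1$ and $r_4=\bar r_2$ have positive real parts, then $\langle f\rangle=\int_{\RR^n}f(it)W(t)\,\mathrm dt$, where $W$ is the probability density proportional to
\begin{multline}\label{W}
\prod_{j<k}(t_j^2-t_k^2)\tanh\frac{\pi(t_j-t_k)}2\coth\frac{\pi(t_j+t_k)}2\\
\times\prod_{j}\cosh(\pi t_j)\left|\Gamma\big(\tfrac{r_1+1+it_j}2\big)\Gamma\big(\tfrac{r_2+1+it_j}2\big)\Gamma\big(\tfrac{r_3+it_j}2\big)\Gamma\big(\tfrac{r_4+it_j}2\big)\right|^2 .
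\end{multline}
\end{prop}

\begin{proof}
Assume that the parameters satisfy the stated conditions, and put
\begin{multline*}
\widetilde W(x)=\prod_{j<k}(x_j-x_k+1)(x_j+x_k)\tan\frac{\pi(x_j-x_k)}2\cot\frac{\pi(x_j+x_k)}2\\
\times\prod_j\cos(\pi x_j)\prod_{a=1,2}\Gamma\big(\tfrac{r_a+1+x_j}2\big)\Gamma\big(\tfrac{r_a-x_j}2\big)\prod_{a=3,4}\Gamma\big(\tfrac{r_a+x_j}2\big)\Gamma\big(\tfrac{r_a+1-x_j}2\big).
\end{multline*}
This function decays exponentially in the imaginary directions. Each $T_i$, $0\leq i\leq n$, is a constant plus $h_i(x)(\iota_i-1)$, where $\iota_i$ is a reflection, and $h_i\widetilde W$ is invariant under $\iota_i$. When the other variables are imaginary, $h_0\widetilde W$ is holomorphic for $-1\leq\operatorname{Re}x_1\leq0$, and $h_n\widetilde W$ is holomorphic for $0\leq\operatorname{Re}x_n\leq1$. A change of variable and a contour shift then show that every $T_i$ is symmetric for the bilinear form $\int_{i\RR^n}fg\widetilde W$. The same is therefore true of the $Y_i$, so the $\mb B_\lambda$ are orthogonal for this form.

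The average of $\prod_{j<k}\frac{x_j-x_k+1}{x_j-x_k}$ over all permutations is $1$. On $\Lambda$ we can thus replace $\widetilde W$ by \eqref{W}. Both claims follow for these parameters. As they form a Zariski dense set, the first claim holds in general.
\end{proof}

\section{The intermediate operators in a Clifford algebra model}
In this section, the $f_{23}$ are realized as differential operators and their action on the basis $\xi_\lambda$ is examined.

Call $(p_1,p_2,p_3)$ \emph{integral} if the $p_k$ are even integers greater than $2n$. Such triples are Zariski dense, so an identity that is rational in the $p_k$ needs to be checked only for them. For an integral triple, take disjoint index sets $S_k$ with $p_k$ elements. For a union $S$ of these sets, let $\mc P(S)$ be the space of polynomials in variables $u_{ia}$ ($1\leq i\leq n$, $a\in S$) with values in the Clifford algebra defined by $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. The formulas
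\[
b_i^+=\sum_{a\in S}u_{ia}\gamma_a,\qquad b_i^-=\sum_{a\in S}\gamma_a\frac{\partial}{\partial u_{ia}}
\]
define an action of $\mf g$, which is unitary for the Fischer inner product. It commutes with the simultaneous action of $O(S)$ on the $u_{ia}$ and the $\gamma_a$. By the first fundamental theorem \cite{Howe}, $\mc P(S)^{O(S)}=\mc U\cdot1\cong M(|S|)$. Tensor products of Fock modules are thus the invariants of products of the groups $O(S_k)$.

The action of $\mf g$ also commutes with right Clifford multiplication and with the generators
\[
J_{ab}=\sum_i\Big(u_{ia}\frac{\partial}{\partial u_{ib}}-u_{ib}\frac{\partial}{\partial u_{ia}}\Big)+\frac12\gamma_a\gamma_b\qquad(a\neq b)
\]
of a second action of $\mf{so}(S)$. We need two known results.
\begin{itemize}
\item[(A)] The elements of $\mc P(S)$ that are killed by $\mf n^-$ and are $\mf{gl}_n$-highest of multidegree $\mu$ form, under the $J_{ab}$, a sum of irreducible modules with highest weights $(\mu_1+\frac12,\dots,\mu_n+\frac12,\frac12,\dots,\pm\frac12)$ \cite{VSC}.
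\item[(B)] If an irreducible $SO(a+b)$-module has a non-zero vector fixed by the subgroup $S(O(a)\times O(b))$, then all entries of its highest weight are even \cite[\S12.3]{GW}.
\end{itemize}
For $I\subset S$ of even size, let $\gamma_I$ be the ordered product of the $\gamma_a$, $a\in I$. Let $\operatorname{Pf}_I(J)$ be the Pfaffian of $(J_{ab})_{a,b\in I}$, with each monomial averaged over the orderings of its factors. Define
\begin{align}\label{Gamma}
\Gamma_j(S)\,\phi=\sum_{I\subset S,\ |I|=2j}\big(\operatorname{Pf}_I(J)\,\phi\big)\,\gamma_I .
\end{align}
This operator commutes with $\mf g$ and with $O(S)$.

\begin{prop}\label{prop-eig}
Let the triple be integral and let $1\leq j\leq n$. On $M(p_2)\otimes M(p_3)$ one has $\Gamma_j(S_2\cup S_3)=(G_j)_{23}$, where $G_j\in\Lambda$ equals $\pm e_j$ plus terms of lower degree. The sign depends only on $j$.
\end{prop}

\begin{proof}
Let $S=S_2\cup S_3$ have $2l$ elements. Write its Clifford algebra as $\mathbb S\otimes\mathbb S^*$, where the spinor module $\mathbb S^*$ has the simple weights $\epsilon/2$, $\epsilon\in\{\pm1\}^l$. Then $\Gamma_j(S)$ comes from an $O(S)$-invariant element of $U(\mf{so}(S))\otimes\operatorname{End}\mathbb S^*$. We find its eigenvalues by a standard argument; compare \cite{Kostant}.

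Let $V(\zeta)$ be the Verma module with highest weight $\zeta-\rho$, where $\rho_i=l-i$. The coinvariants of $V(\zeta)\otimes\mathbb S^*$ under the negative root vectors form a copy of $\mathbb S^*$. On the line of weight $\epsilon/2$ in this copy, our element acts by a polynomial $g_\epsilon(\zeta)$. Its part of top degree is found by restricting the Pfaffians to the Cartan subalgebra, and equals $\pm e_j(\epsilon_1\zeta_1,\dots,\epsilon_l\zeta_l)$.

Take $\zeta$ dominant, integral and far from the walls. Then $V(\zeta)\otimes\mathbb S^*$ is the direct sum of the $V(\zeta+\epsilon/2)$, which have distinct central characters. The inclusion $V(w\zeta)\subset V(\zeta)$ gives $g_{w\epsilon}(w\zeta)=g_\epsilon(\zeta)$ for $w$ in the Weyl group. Invariance under $O(S)$ extends this polynomial identity to all signed permutations. Hence $g_\epsilon(\zeta)=g(\epsilon_1\zeta_1,\dots,\epsilon_l\zeta_l)$ for a single symmetric polynomial $g$. For a finite-dimensional quotient $V$ of $V(\zeta)$, this is also the eigenvalue on the component of $V\otimes\mathbb S^*$ with highest weight $\zeta-\rho+\epsilon/2$.

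By \eqref{CG}, $\Gamma_j(S)$ is a scalar on each $L_\mu$. Evaluate it on the $\mf{gl}_n$-highest vector of lowest degree. By (A), this vector lies in a sum of modules $V\otimes\mathbb S^*$ with $\zeta-\rho=(\mu_1+\frac12,\dots,\pm\frac12)$. It is fixed by $O(S_2)\times O(S_3)$, so (B) determines $\epsilon$. One gets
\[
-\epsilon_i\zeta_i=(-1)^{\mu_i}\big(\mu_i+l-i+\tfrac12\big),\qquad 1\leq i\leq l .
\]
This is $x_i(\mu)$ for $i\leq n$, and it does not depend on $\mu$ for $i>n$.
\end{proof}

The $G_j$ generate $\Lambda$. Hence, for integral triples, $f_{23}$ is given by a differential operator of order at most $\deg f$. Proposition~\ref{prop-eig} applies equally to the pairs $(S_1,S_2)$ and $(S_1\cup S_2,S_3)$.

\begin{prop}\label{prop-sel}
For an integral triple, $(G_j)_{23}\,\xi_\lambda$ is a combination of the $\xi_\kappa$ with $\max_i|\kappa_i-\lambda_i|\leq1$ and $\sum_i|\kappa_i-\lambda_i|\leq j$. Likewise, $(e_1)_{12}\,\eta_\mu$ is a combination of $\eta_\mu$ and of the $\eta_\kappa$ for which $\kappa$ differs from $\mu$ by one box.
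\end{prop}

\begin{proof}
Let $\mf k=\mf{so}(S_1\cup S_2)$ act by the $J_{ab}$. By (A), $\xi_\lambda$ lies in the $\mf k$-isotypic components with highest weights $(\lambda_1+\frac12,\dots,\pm\frac12)$. Right multiplications preserve these components. A tensor operator changes a highest weight by a weight of the representation in which it transforms.

Under $\mf k$, each $\operatorname{Pf}_I(J)$ transforms in an exterior power of the vector representation. This gives the first bound. Each $J_{ab}$ either lies in $\mf k$, or commutes with $\mf k$, or is a component of a vector operator. The Pfaffians in \eqref{Gamma} have degree $j$, which gives the second bound. The last claim follows by exchanging $S_1$ and $S_3$.
\end{proof}

\begin{prop}\label{prop-tri}
Let $p_1,p_2,p_3>n-1$. Then $(\xi_0,\eta_\mu)\neq0$ for all $\mu\subset(N^n)$. For every partition $\kappa$, the vector $(m_\kappa)_{23}\,\xi_0$ is a combination of the $\xi_\lambda$ with $\lambda\preceq\kappa$. These vectors, for $\kappa\subset(N^n)$, form a basis of $\mc M_N$.
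\end{prop}

\begin{proof}
We first show that $\omega^N\in\mc U\,\mc U_\mu$. The Clifford model with $|S|=n$ identifies $\mc U$ with the algebra of $O(n)$-equivariant polynomial maps from $n\times n$ matrices $u$ to the Clifford algebra. There $\omega$ is a multiple of $\det(u)\gamma_1\cdots\gamma_n$. For $0\neq\phi\in\mc U_\mu$, let $\phi^\dagger$ be the holomorphic function on $GL_n$ that equals the Hermitian adjoint of $\phi$ on $U(n)$. The $\mf{gl}_n$-type of $\omega^N\phi^\dagger$ is the partition $(N-\mu_n,\dots,N-\mu_1)$, so this function is polynomial and lies in $\mc U$. The average of $\phi^\dagger\phi$ over $U(n)$ has positive trace. Hence $\omega^N\phi^\dagger\phi$ has a non-zero component in $\mc U_{(N^n)}=\CC\omega^N$, as required.

A non-zero vector of $M(p_k)\otimes X$ that is killed by $\mf n^-$ has a non-zero component in $v\otimes X$, because $M(p_k)$ is irreducible. So the component of $\eta_\mu$ in $v\otimes L_\mu$ spans the unique line of type $(N^n)$ in $L_\mu$. For the same reason, the $\mc U$-linear projection $L_\mu\to v\otimes M(p_3)$ has image $v\otimes\mc U\,\mc U_\mu v$. By the previous paragraph, it does not kill that line. Thus $\eta_\mu$ is not orthogonal to $v\otimes v\otimes\omega^Nv$. The projection of this last vector onto $\mc M_N$ is a multiple of $\xi_0$, and the first claim follows.

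For the second claim we may assume that the triple is integral. The product of the $G_j$ over the column lengths $j$ of $\kappa$ equals $\pm m_\kappa$ plus lower terms. By Proposition~\ref{prop-sel}, it takes $\xi_0$ to a combination of $\xi_\lambda$ with $|\lambda|\leq|\kappa|$. In case of equality, $\lambda$ is built from vertical strips of these lengths, so $\kappa$ dominates $\lambda$. The claim follows by induction on $\kappa$.

For the third claim, it remains to see that $f\in\Lambda$ is zero if it has degree at most $N$ in each variable and vanishes at all $x(\mu)$, $\mu\subset(N^n)$. As in \cite{KS}, we use induction on $n+N$, for all $r_1>-\frac12$. The points with $\mu_n=0$ show that $f(x_1,\dots,x_{n-1},r_1)=0$, so $f=g\prod_i(x_i-r_1)$. The product does not vanish at the other points. Up to an overall sign, these form the grid for $N-1$ and $r_1+1$. Hence $g=0$.
\end{proof}

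\section{The Racah coefficients}
In this section, the operator $(e_1)_{12}$ is computed in the basis $\eta_\mu$ and the Racah coefficients are deduced. Put $K=(e_1)_{12}-e_1(y(0))$ and $E(f)=(f_{23}\xi_0,\xi_0)$. As in Leonard's theorem \cite{Leonard}, the difference operator will be recovered from its action in low degree.

\begin{prop}\label{prop-diff}
Let the triple be integral, and let $\mc L$ have the parameters \eqref{nu}, \eqref{par}. Then $Kf_{23}\,\xi_0=(\mc Lf)_{23}\,\xi_0$ for all $N\geq0$ and all $f\in\Lambda$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop-tri}, the map $f\mapsto f_{23}\xi_0$ identifies the functions on the grid $\{x(\mu)\}$ with $\mc M_N$. Fix $d\geq2n^2+3n$. In Steps 1--3, $N$ is large compared with $n$ and $d$. Then $K$ acts on the symmetric polynomials of degree at most $d$. It is triangular for $\prec$, with diagonal entries $e_1(y(\lambda))-e_1(y(0))$.

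\emph{Step 1: the form of $K$.} Adding a box in row $i$ acts on $x(\mu)$ as $\sigma_i$ if $\mu_i$ is even, and as $\tau_i$ if $\mu_i$ is odd. Removing a box does the opposite. Since $K1=0$, Proposition~\ref{prop-sel} gives
\begin{align}\label{form}
K=\sum_i\big[A_i(\sigma_i-1)+B_i(\tau_i-1)\big]
\end{align}
on the grid. A coefficient is zero when its move leaves the set of partitions in $(N^n)$.

Let $q_k=\sum_ix_i^k$. Let $\varphi(z)=\sum_k\varphi_k(x)z^k$ be the monic polynomial whose roots are the $3n$ numbers $x_j$, $-x_j-1$, $-x_j+1$, with $-x_i-1$ left out. Then
\[
A_i\,\varphi(-x_i-1)=\sum_k\varphi_k(x)\,Kq_k .
\]
The right side is a polynomial of degree at most $3n-1$, and $\varphi(-x_i-1)$ is a product of $3n-2$ distinct linear factors. So $A_i$ is given, away from these hyperplanes, by a rational function of degree at most $1$ with simple poles. This function is covariant under permutations of the variables. The same holds for $B_i$.

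For large $N$, a polynomial of bounded degree that vanishes at the grid points with even parts is zero. The same is true on each of the faces $\mu_i=\mu_{i+1}$, $\mu_n=0$ and $\mu_1=N$, using even values for the free parts. Hence \eqref{form} holds as a rational identity on polynomials of degree at most $d$. Away from the hyperplanes $x_i=x_j$ and $2x_i\pm1=0$, the $2n+1$ points $x,\sigma_ix,\tau_ix$ lie in distinct permutation orbits. Symmetric polynomials of degree at most $2n^2$ take arbitrary values at these points, so $A_i$ and $B_i$ are regular there by Cramer's rule. On the face $\mu_i=\mu_{i+1}$ with even parts, one has $x_i-x_{i+1}=1$ and $A_{i+1}=B_i=0$. We conclude that
\[
A_i=\frac{a_i\,\Pi_i^+}{2x_i+1},\qquad B_i=-\frac{b_i\,\Pi_i^-}{2x_i-1},
\]
where $a_i$ and $b_i$ are covariant polynomials of degree at most $2$.

\emph{Step 2: the numerators depend on one variable.} Since $K$ does not raise the degrees of $q_1,q_3,\dots,q_{2n-1}$, a Vandermonde determinant shows that $a_i$ and $b_i$ have the same quadratic part. The face $\mu_n=0$ shows that $x_i-r_1$ divides $b_i$. The face $\mu_1=N$ shows that $x_i+r_4$ divides $a_i$ if $N$ is even, and that $x_i-r_2$ divides $b_i$ if $N$ is odd. So there are constants $c_1,\dots,c_4$ such that
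\begin{align*}
a_i&=(x_i+r_4)(c_1x_i+c_2e_1+c_3),& b_i&=(x_i-r_1)(c_1x_i+c_2e_1+c_4)
\intertext{for even $N$, and}
a_i&=c_1x_i^2+c_2e_1+c_3x_i+c_4,& b_i&=c_1(x_i-r_1)(x_i-r_2)
\end{align*}
for odd $N$. For $n=1$ we take $c_2=0$. With $g_i=a_i\Pi_i^+-b_i\Pi_i^-$, one has
\[
Ke_1=-\sum_ig_i,\qquad Ke_2=-\sum_ig_i(e_1-x_i),\qquad Kq_2=\sum_i(a_i\Pi_i^++b_i\Pi_i^-).
\]
The partial fraction expansion of $\prod_j(1\pm\frac1{z-x_j})$ gives $\sum_i\Pi_i^\pm=n$ and
\begin{align}\label{sums}
\sum_ix_i\Pi_i^\pm=e_1\pm\binom n2,\qquad\sum_ix_i^2\Pi_i^\pm=q_2\pm(n-1)e_1+\binom n3 .
\end{align}
Let $x_1\to\infty$ and use these sums in the remaining variables. The coefficient of $x_1^2$ in $Ke_2$ is then $-c_2(n-1)$ for odd $N$. For even $N$ it is $-c_2(n-1)(r_1+r_4+n-2)=c_2(n-1)(N+1)$. Triangularity forces $c_2=0$. The coefficient of $x_1^2$ in $Kq_2$ is now $2c_1$, and it must equal the diagonal entry for $\lambda=(2)$, which is $2$. Thus $a_i=a(x_i)$ and $b_i=b(x_i)$ for monic quadratic polynomials $a$ and $b$.

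\emph{Step 3: the last two constants.} The polynomial $e_1-E(e_1)$ corresponds to a multiple of $\xi_{(1)}$, so
\begin{align}\label{Ke1}
Ke_1=-(p_1+p_2)\big(e_1-E(e_1)\big).
\end{align}
By \eqref{sums}, the linear coefficient of $a-b$ is $p_1+p_2-2n+2=r_1+r_2+r_3+r_4$.

To compute $E(e_1)$, put $C(S,S')\phi=\sum_{\alpha\in S,\,\beta\in S'}(J_{\alpha\beta}\phi)\gamma_\alpha\gamma_\beta$. On the invariants of $O(S)\times O(S')$, this operator differs from $\Gamma_1(S\cup S')$ by a constant. The unit vectors $\phi=\xi_0$ and $\phi=1$ are fixed by $O(S_1\cup S_2)$. For both of them, therefore,
\[
\big(C(S_2,S_3)\phi,\phi\big)=\frac{p_2}{p_1+p_2}\big(C(S_1\cup S_2,S_3)\phi,\phi\big).
\]
They lie in the summands $L_{(N^n)}$ and $L_0$ of $M(p_1+p_2)\otimes M(p_3)$. Subtracting the two identities and using Proposition~\ref{prop-eig}, we get
\[
(p_1+p_2)\big(E(e_1)-e_1(x(0))\big)=np_2\big(\nu_4-\tfrac12(p-n)\big)=-n(h+r_3)(h+r_4),
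\]
where $h=x_1(0)=\frac12(p_2+p_3-1)$. At $x(0)$ the only allowed move is $\sigma_1$, and $\Pi_1^+=n$. So \eqref{Ke1} gives $a(h)=(h+r_3)(h+r_4)$. For even $N$, note that $h+r_4=-N\neq0$. For both parities, our two conditions now give
\[
a(x)=(x+r_3)(x+r_4),\qquad b(x)=(x-r_1)(x-r_2).
\]
This proves the proposition for each $f$ when $N$ is large.

\emph{Step 4: arbitrary $N$.} By Proposition~\ref{prop-tri}, we must show that
\[
(g_{23}Kf_{23}\xi_0,\xi_0)=E(g\,\mc Lf)\qquad(f,g\in\Lambda).
\]
It is enough to prove that both sides are polynomials in $N$ when the parity of $N$ is fixed. The coefficients of $\mc Lf$ have this property. It remains to check it for $(D\xi_0,\xi_0)$, where $D$ is a fixed product of operators \eqref{Gamma}.

We may average $D$ over $O(S_1\cup S_2)$. It then acts on $M(p_1+p_2)\otimes M(p_3)$ and commutes with $\mf g$, and $(D\xi_0,\xi_0)$ is its eigenvalue on $L_{(N^n)}$. This eigenvalue can be read off from the $\mf n^+$-coinvariants, which we identify with $v\otimes M(p_3)$. There $L_{(N^n)}$ is represented by $v\otimes\Delta^k\omega^jv$, where $N=2k+j$ and $j\in\{0,1\}$. Let $\Delta$ act in the last factor, where it commutes with $\mf n^+$. Since $D$ is a differential operator,
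\begin{align}\label{twist}
D\Delta^k=\sum_{m\geq0}\binom km\Delta^{k-m}D_m,\qquad D_0=D,\quad D_{m+1}=[D_m,\Delta],
\end{align}
and only finitely many $D_m$ are non-zero. The eigenvalue is thus a polynomial in $k$.
\end{proof}

We can now state the solution of the Racah problem. Put
\[
\varrho_k(\ell)=-\frac{(\ell+r)(\ell+r')}{(\ell+1-r)(\ell+1-r')},\qquad
(r,r')=\begin{cases}(r_3,r_4)&\text{$k$ odd},\\(r_1,r_2)&\text{$k$ even}.\end{cases}
\]
For $\mu\subset(N^n)$, let
\begin{align}\label{w}
w(\mu)=\frac1Z\prod_{i<j}\big(x_i(\mu)^2-x_j(\mu)^2\big)\prod_{i=1}^n\prod_{k=1}^{\mu_i}\varrho_k(r_1+n-1+k-i),
\end{align}
where $Z$ is chosen so that $\sum_\mu w(\mu)=1$. Let $w^*$ be the same function with $p_1$ and $p_3$ exchanged.

\begin{thm}\label{thm-finite}
Let $n\geq1$, $N\geq0$ and $p_1,p_2,p_3>n-1$. Choose the signs of the basis vectors so that all $(\xi_0,\eta_\mu)$ and $(\xi_\lambda,\eta_0)$ are positive. The Racah coefficients of $\mf{osp}(1|2n)$ are
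\begin{align}\label{main}
(\xi_\lambda,\eta_\mu)=\sqrt{\frac{w^*(\lambda)\,w(\mu)}{w(0)}}\;\frac{\mb B_\lambda(x(\mu))}{\mb B_\lambda(x(0))},\qquad\lambda,\mu\subset(N^n),
\end{align}
where $\mb B_\lambda$ is the multivariate Bannai--Ito polynomial with parameters \eqref{nu}, \eqref{par}.
\end{thm}

\begin{proof}
Suppose first that the triple is integral. The coefficients of $\mc L$ vanish for every move that leaves the grid. By Proposition~\ref{prop-diff}, the restriction of $\mc L$ to the grid is $K$, so it is symmetric for the weight $(\xi_0,\eta_\mu)^2$. When a box is added in row $i$, this weight is therefore multiplied by the coefficient of the move divided by that of the reverse move. With $\ell=|x_i(\mu)|$, the quotient is
\[
\varrho_{\mu_i+1}(\ell)\prod_{j\neq i}\frac{(\ell+1)^2-x_j(\mu)^2}{\ell^2-x_j(\mu)^2}.
\]
Hence $(\xi_0,\eta_\mu)^2=w(\mu)$.

Proposition~\ref{prop-diff} also gives $E(\mc Lf)=0$. Take $p_1+p_2$ large compared with $N$. Then $e_1(y(\lambda))\neq e_1(y(0))$ for $0<|\lambda|\leq2nN$, since the difference is $|\lambda|$ if all parts are even and is negative otherwise. So $E(f)=\langle f\rangle$ for $\deg f\leq2nN$. By Proposition~\ref{prop-orth}, the vectors $(\mb B_\lambda)_{23}\xi_0$, $\lambda\subset(N^n)$, are orthogonal. By Proposition~\ref{prop-tri}, they are related to the $\xi_\lambda$ by an invertible triangular matrix. It follows that
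\begin{align}\label{prop}
(\mb B_\lambda)_{23}\,\xi_0\in\CC\,\xi_\lambda .
\end{align}

When written with the projections onto the summands, \eqref{prop} and the identity $(\xi_0,\eta_\mu)^2=w(\mu)$ are rational in the $p_k$. They hold on a Zariski dense set. The factors in \eqref{w} are finite and positive for $p_k>n-1$. Indeed, with $c=k-i$, the quotient $(\ell+r)/(\ell+1-r)$ equals
\[
\frac{p_2+p_3-n+c}{n+c},\qquad\frac{p_2+c}{p_3+c},\qquad-\frac{N+p-n+c}{N+p_1-n-c},\qquad-\frac{N-c}{N+p_2+p_3+c}
\]
for $r=r_1,r_3,r_2,r_4$ respectively if $N$ is even, and the last two are exchanged if $N$ is odd. Both statements thus hold for all $p_k>n-1$. The vector in \eqref{prop} is non-zero by Proposition~\ref{prop-tri}, so $(\xi_\lambda,\eta_\mu)=C_\lambda\sqrt{w(\mu)}\,\mb B_\lambda(x(\mu))$. Exchanging the first and third factors gives $(\xi_\lambda,\eta_0)^2=w^*(\lambda)$, which determines $C_\lambda$.
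\end{proof}

For integral triples, $\mc M_N$ consists of polynomial solutions of the Dirac system $b_1^-\phi=\dots=b_n^-\phi=0$ in $n$ vector variables. The operators \eqref{Gamma} are symmetries of this system, and \eqref{main} gives the overlaps between the joint eigenbases of two commuting families of them.

\section{The principal series and the continuous measure}
In this section, the third and fourth Fock modules are replaced by modules that in general have no extreme weight, and the measure \eqref{W} is obtained.

We use Mathieu's twisted localization \cite{Mathieu}. Let $D$ be a generator of $\mf g$ acting on $M(p_3)$, or an operator $f_{23}$ acting on $M(p_2)\otimes M(p_3)$. For integral triples, the commutators $D_m$ in \eqref{twist} vanish beyond a bound that is independent of the $p_k$. Also, $f_{23}$ changes the degree in $M(p_2)$ by at most $\deg f$. By rationality, both properties hold wherever these operators are defined. We may therefore use \eqref{twist} with a complex exponent. This defines a $\mf g$-module
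\[
I(p_3,\theta)=\Delta^\theta\,\mc U[\Delta^{-1}]\,v,\qquad p_3,\theta\in\CC,
\]
which contains, up to a fixed power of $\det$, each irreducible rational $GL_n$-module once. For $\operatorname{Re}(p_2+p_3)>2n-2$, it also defines an action $f\mapsto f_{23}$ of $\Lambda$ on $M(p_2)\otimes I(p_3,\theta)$ that commutes with $\mf g$. The required relations hold because they are polynomial in $\theta$ and true for large integers $\theta$. We say that $I(p_3,\theta)$ belongs to the \emph{principal series} if $p_3\in n+i\RR$. For $n=1$, this means that the sCasimir element $\frac12([b^-,b^+]-1)$ has imaginary eigenvalues.

Let $p_1,p_2>n-1$ and $\operatorname{Re}p_3>n-1$. Let $p_4\in\CC$, and choose $\theta,\theta'$ so that $p_4=p_1+p_2+p_3+4(\theta-\theta')$; this matches the $\mf{gl}_n$-weights. Consider the $\mf g$-maps
\begin{align}\label{hom}
I(p_4,\theta')\longrightarrow\big(M(p_1)\otimes M(p_2)\big)\,\widehat\otimes\,I(p_3,\theta),
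\end{align}
where the hat allows infinite sums over the degree in the first two factors. The operators $f_{12}$ and $f_{23}$ act on these maps by composition. Let $\mc H_\lambda$ be the space of those with values in $L_\lambda\,\widehat\otimes\,I(p_3,\theta)$, and let $\mc H=\bigoplus_\lambda\mc H_\lambda$. The $r_k$ are again given by \eqref{par}, now with $\nu_k=\frac12(p_k-n)$ for $k=1,\dots,4$.

\begin{thm}\label{thm-cont}
Let $p_1,p_2>n-1$ and $p_3,p_4\in n+i\RR$.
\begin{enumerate}
\item Each $\mc H_\lambda$ is a line $\CC\psi_\lambda$. The map $f\mapsto f_{23}\psi_0$ is an isomorphism from $\Lambda$ onto $\mc H$, and it takes $\CC\mb B_\lambda$ to $\mc H_\lambda$. For $g\in\Lambda$, it transforms $g(Y)$ into $g_{12}$, and multiplication by $g$ into $g_{23}$.
\item There is a unique Hermitian form on $\mc H$ such that $\psi_0$ has norm $1$, the $\mc H_\lambda$ are orthogonal, and $f_{23}$ is symmetric whenever $f$ is real on $i\RR^n$. This form is positive definite. The completion of $\mc H$ is the space of symmetric functions in $L^2(\RR^n,W)$, on which $f_{23}$ acts as multiplication by $f(it)$.
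\end{enumerate}
Thus, up to a phase depending on $\lambda$, the Racah coefficients between the two coupling schemes are $\mb B_\lambda(it)\sqrt{W(t)/|\langle\mb B_\lambda^2\rangle|}$.
\end{thm}

\begin{proof}
At first, allow any $p_4$ and any $p_3$ with $\operatorname{Re}p_3>n-1$. Since $L_\lambda$ is irreducible, its completion is coinduced from its lowest component, a copy of $\mc U_\lambda$. By Frobenius reciprocity, $\mc H_\lambda$ is the space of maps $I(p_4,\theta')\to\mc U_\lambda\otimes I(p_3,\theta)$ that commute with $\mf{gl}_n$ and $\mf n^+$. As $\Delta$ is invertible on the target, such a map amounts to the image of $\Delta^{\theta'}v$. This image can be any vector $\chi\Delta^\theta v$ with $\chi$ an invariant of $\mc U_\lambda\otimes\mc U[\Delta^{-1}]$. These invariants form a line. We fix a generator $\chi_\lambda$ and let $\psi_\lambda$ be the corresponding map.

Write $f_{23}\psi_\lambda=\sum_\kappa F_{\kappa\lambda}\psi_\kappa$. Each $F_{\kappa\lambda}$ is computed from finitely many components of $\psi_\lambda(\Delta^{\theta'}v)$. These components are obtained from $\chi_\lambda$ by using the action of $\mf n^-$ on the two modules $I$. So, for fixed $p_1,p_2$, the coefficient $F_{\kappa\lambda}$ is polynomial in $\theta,\theta'$, and it is rational and regular in $p_3$. Adding $1$ to both $\theta$ and $\theta'$ changes neither the modules nor the $\psi_\lambda$. Hence $F_{\kappa\lambda}$ depends only on $p_3$ and $\theta-\theta'$.

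Take $\theta'=0$, let $\theta$ be a large integer, and let $p_3$ be real. Put $N=2\theta$. Then $I(p_3,\theta)$ contains $M(p_3)$, and $I(p_4,0)$ contains $M(p+2N)$. By the same reciprocity, the $\mf g$-maps from $M(p+2N)$ to $L_\lambda\,\widehat\otimes\,I(p_3,\theta)$ form a line. So $\psi_\lambda(v)$ is a non-zero multiple of $\xi_\lambda$ for $\lambda\subset(N^n)$. These parameter values are Zariski dense, and \eqref{prop} therefore gives
\[
(\mb B_\lambda)_{23}\,\psi_0=d_\lambda\psi_\lambda
\]
for all values of the parameters, with scalars $d_\lambda$. In particular, the coefficient of $\psi_0$ in $f_{23}\psi_0$ is $\langle f\rangle$.

Now let $p_3,p_4\in n+i\RR$. Then $r_3=\bar r_1$ and $r_4=\bar r_2$ have positive real parts, and Proposition~\ref{prop-orth} applies. The polynomial $i^{-|\lambda|}\mb B_\lambda(it)$ is monic and is orthogonal to all lower monomials for the positive weight $W$. It is therefore real, and $\langle\mb B_\lambda^2\rangle\neq0$. Hence $(\mb B_\lambda^2)_{23}\psi_0\neq0$, so $d_\lambda\neq0$. This proves (1).

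A form as in (2) must satisfy $(f_{23}\psi_0,g_{23}\psi_0)=\int f(it)\overline{g(it)}\,W(t)\,\mathrm dt$. Conversely, this formula has all the required properties. Polynomials are dense in $L^2(\RR^n,W)$ because $W$ decays exponentially.
\end{proof}

For $n=1$, take $p_1=4\gamma+2$, $p_2=4\alpha+2$, $p_3=1+4i\beta$ and $p_4=1+4i\delta$. Then $\mf a=\bar{\mf c}=\alpha+i\beta$ and $\mf b=\bar{\mf d}=\gamma+i\delta$. The operators $(e_1)_{12}$ and $-i(e_1)_{23}$ on $\mc H$ give the four-parameter family of self-adjoint representations of the non-compact BI algebra found in \cite{GVZ16}. The continuous BI polynomials of that paper are thus the Racah coefficients of $\mf{osp}(1|2)$ for two modules of the positive discrete series and two of the principal series.

\section{Conclusion}
We have solved the Racah problem for the Fock modules of $\mf{osp}(1|2n)$ and continued the solution to the principal series. In Theorem~\ref{thm-cont}, the two families of intermediate operators become the symmetric polynomials in the two commuting families of the degenerate double affine Hecke algebra. This extends to every rank the link between $\mf{osp}(1|2)$ and the Hecke algebra of rank one that results from \cite{GVZ14,GVZ16}. The case $n=2$ concerns $\mf{osp}(1|4)$, the $\mc N=1$ superconformal algebra in three dimensions.

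Some questions remain. Only the coupling $t=\frac12$ occurs here, and we do not know a superalgebra that gives other values. The final module is always of scalar type; a general $L_\kappa$ brings multiplicities and should lead to matrix-valued polynomials. Finally, the inner product in Theorem~\ref{thm-cont} is characterized by the symmetry of the intermediate operators. We have not constructed a direct integral decomposition of $M(p_2)\otimes I(p_3,\theta)$ itself, and it would be useful to have one.

\begin{thebibliography}{99}

\bibitem{BI} E.~Bannai and T.~Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.

\bibitem{DBDC} H.~De Bie and H.~De Clercq, \emph{The $q$-Bannai--Ito algebra and multivariate $(-q)$-Racah and Bannai--Ito polynomials}, arXiv:1902.07883.

\bibitem{DBGV} H.~De Bie, V.~X. Genest and L.~Vinet, \emph{The $\mathbb Z_2^n$ Dirac--Dunkl operator and a higher rank Bannai--Ito algebra}, Adv. Math. \textbf{303} (2016), 390--414.

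\bibitem{ELOR} P.~Etingof, S.~Loktev, A.~Oblomkov and L.~Rybnikov, \emph{A Lie-theoretic construction of spherical symplectic reflection algebras}, Transform. Groups \textbf{13} (2008), 541--556.

\bibitem{GP} A.~Ch. Ganchev and T.~D. Palev, \emph{A Lie superalgebraic interpretation of the para-Bose statistics}, J. Math. Phys. \textbf{21} (1980), 797--799.

\bibitem{GVZ14} V.~X. Genest, L.~Vinet and A.~Zhedanov, \emph{The Bannai--Ito polynomials as Racah coefficients of the $sl_{-1}(2)$ algebra}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1545--1560.

\bibitem{GVZ16} V.~X. Genest, L.~Vinet and A.~Zhedanov, \emph{The non-symmetric Wilson polynomials are the Bannai--Ito polynomials}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5217--5226.

\bibitem{GW} R.~Goodman and N.~R. Wallach, \emph{Symmetry, Representations, and Invariants}, Springer, 2009.

\bibitem{Gro06} W.~Groenevelt, \emph{Wilson function transforms related to Racah coefficients}, Acta Appl. Math. \textbf{91} (2006), 133--191.

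\bibitem{Gro09} W.~Groenevelt, \emph{Multivariable Wilson polynomials and degenerate Hecke algebras}, Selecta Math. \textbf{15} (2009), 377--418.

\bibitem{Howe} R.~Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. \textbf{313} (1989), 539--570.

\bibitem{KS} F.~Knop and S.~Sahi, \emph{Difference equations and symmetric polynomials defined by their zeros}, Int. Math. Res. Not. (1996), 473--486.

\bibitem{Kostant} B.~Kostant, \emph{On the tensor product of a finite and an infinite dimensional representation}, J. Funct. Anal. \textbf{20} (1975), 257--285.

\bibitem{LV} J.-M. Lemay and L.~Vinet, \emph{Bivariate Bannai--Ito polynomials}, arXiv:1809.09705.

\bibitem{Leonard} D.~A. Leonard, \emph{Orthogonal polynomials, duality and association schemes}, SIAM J. Math. Anal. \textbf{13} (1982), 656--663.

\bibitem{LSV} S.~Lievens, N.~I. Stoilova and J.~Van der Jeugt, \emph{The paraboson Fock space and unitary irreducible representations of the Lie superalgebra $\mf{osp}(1|2n)$}, Comm. Math. Phys. \textbf{281} (2008), 805--826.

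\bibitem{Mathieu} O.~Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier \textbf{50} (2000), 537--592.

\bibitem{Musson} I.~M. Musson, \emph{Lie Superalgebras and Enveloping Algebras}, Amer. Math. Soc., 2012.

\bibitem{TVZ} S.~Tsujimoto, L.~Vinet and A.~Zhedanov, \emph{Dunkl shift operators and Bannai--Ito polynomials}, Adv. Math. \textbf{229} (2012), 2123--2158.

\bibitem{VSC} P.~Van Lancker, F.~Sommen and D.~Constales, \emph{Models for irreducible representations of $\mathrm{Spin}(m)$}, Adv. Appl. Clifford Algebras \textbf{11} (S1) (2001), 271--289.

\bibitem{Zhang} G.~Zhang, \emph{Spherical transform and Jacobi polynomials on root systems of type $BC$}, Int. Math. Res. Not. (2005), 3169--3189.

\end{thebibliography}
\end{document}
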